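\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\LARGE\bf Characterizing partition functions of the vertex model without invariant theory\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
We give a short proof of the theorem of Draisma, Gijswijt, Lov\'asz, Regts, and Schrijver that characterizes the partition functions of $k$-color vertex models over an algebraically closed field of characteristic~$0$. Beyond basic algebra, it needs only Hilbert's basis theorem and the weak Nullstellensatz. The model it produces has the least possible rank, which also gives their characterization for models of finite rank.\par}

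\section{Survey of results}

Graphs are finite and undirected, with loops and parallel edges allowed, and $\GG$ is the set of their isomorphism classes. Put $\N=\{0,1,\ldots\}$ and $[k]=\{1,\ldots,k\}$. A {\em $k$-color vertex model} over a field $\F$ \cite{HJ} assigns a weight $y_\alpha\in\F$ to each $\alpha\in\N^k$. Its {\em partition function} takes at $G=(V,E)$ the value
\begin{equation}
f_y(G):=\sum_{\kappa:E\to[k]}\ \prod_{v\in V}y_{\kappa(\delta(v))}.
\end{equation}
The vector $\kappa(\delta(v))\in\N^k$ records how often each color occurs on the edges at $v$, a loop counting twice.

Draisma, Gijswijt, Lov\'asz, Regts, and Schrijver \cite{DGLRS} determined which functions arise in this way. We say that $f:\GG\to\F$ is {\em multiplicative} if it sends the empty graph to $1$ and disjoint unions to products. Given $U\subseteq V$ and $s:U\to V$, we write $G_s$ for $G$ with a new edge $us(u)$ added for every $u\in U$, and $S_U$ for the symmetric group on $U$.

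\begin{theorem}[\cite{DGLRS}]\label{main}
Suppose that $\F$ is algebraically closed of characteristic $0$, and let $k\in\N$ and $f:\GG\to\F$. There is a $k$-color vertex model $y$ over $\F$ with $f=f_y$ if and only if $f$ is multiplicative and
\begin{equation}\label{alt}
\sum_{\pi\in S_U}\sgn(\pi)f(G_{s\circ\pi})=0
\end{equation}
whenever $G=(V,E)$ is a graph, $U\subseteq V$ has $k+1$ elements, and $s:U\to V$.
\end{theorem}

By the {\em rank} of $y$ we mean that of the matrix $(y_{\alpha+\beta})_{\alpha,\beta\in\N^k}$. Contracting the new edges of $G_s$ gives a graph denoted by $G/s$.

\begin{theorem}[\cite{DGLRS}]\label{rank}
With $\F$ as above, let $f$ be the partition function of a $k$-color vertex model over $\F$. The model can be chosen of rank at most $r$ if and only if
\begin{equation}\label{altrank}
\sum_{\pi\in S_U}\sgn(\pi)f(G/(s\circ\pi))=0
\end{equation}
whenever $G=(V,E)$ is a graph, $U\subseteq V$ has $r+1$ elements, and $s:U\to V\setminus U$.
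\end{theorem}

The contribution of this note is an elementary proof of these theorems. The idea is to adjoin $k$ formal vectors, in the form of labels on open ends of graphs. Condition \eqref{alt} says that they behave as a basis once their Gram determinant $D$ is inverted. We may invert $D$ because a certain sum of squares of integers is nonzero. After making the basis orthonormal, we read off $y_\alpha$ as the value of a star with labeled ends.

\section{Background}

Nothing in this section is needed for the proofs.

Szegedy \cite{Sz} characterized the partition functions of real vertex models by reflection positivity, using the invariant theory of the orthogonal group. The proof of Theorem~\ref{main} in \cite{DGLRS} develops his method. It finds the image and the kernel of the map sending $G$ to the polynomial $f_y(G)$ in the variables $y_\alpha$, by the First and Second Fundamental Theorems for $O_k$. The Reynolds operator then shows that the equations $f_y(G)=f(G)$ generate a proper ideal. This suffices for uncountable fields. For general fields, \cite{DGLRS} also uses the uniqueness of the orbit of least dimension in a fiber of the quotient map. The proof below uses none of these four tools.

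Schrijver \cite{Sch} deduced from Theorem~\ref{main} a characterization by the rank growth of connection matrices. Whistler \cite{Wh} recently extended that characterization to mixed partition functions, by way of Deligne's theorem on fiber functors. Derksen and Makam \cite{DM} used invariant theory to prove a related embedding theorem for wheeled PROPs.

Several of our ingredients are borrowed. Working modulo the kernel of a gluing pairing is the method of connection matrices \cite{FLS,Sz,Sch}. The plan of making an object free over a nonzero commutative algebra, and then passing to a field, is that of Deligne \cite[\S7]{De}, and is the closest precedent for our argument. Traces of antisymmetrizers play a central role there and in \cite{Sch}. Inverting a minor is a standard device for determinantal rings \cite{BV}. Diagrams act as differential operators in \cite{BLT}, and the product $q(\partial)q$ is Fischer's \cite{Fi}. The return to the ground field adapts Hilbert's finiteness argument \cite{Hi}, with a bilinear form in place of averaging.

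\section{Proof of Theorem \ref{main}}\label{proof}

For necessity, note first that $f_y$ is multiplicative. In \eqref{alt}, fix the colors of the edges of $G$ and, for each $u\in U$, the color of the new edge $us(\pi(u))$. Two elements $u,u'$ of $U$ get the same color, so the terms of $\pi$ and $\pi\circ(u\,u')$ cancel.

For sufficiency, let $f$ be multiplicative and satisfy \eqref{alt}. An {\em open graph} $G$ is a graph with a set $L(G)$ of vertices of degree $1$, called {\em ends}, each having a {\em label} $\lambda(\ell)\in[k]$. Labels may repeat. The other vertices are {\em inner}. Let $A$ be the space of formal $\F$-linear combinations of open graphs, taken up to isomorphism. It is a commutative algebra under disjoint union, with $1=\emptyset$, and it is graded by the number of ends: $A=\bigoplus_m A_m$.

Given an injection $\iota:L(G)\to L(H)$, form $G\circ_\iota H$ by identifying each $\ell$ with $\iota(\ell)$ and then erasing this vertex, so that its two edges merge. Each closed curve without vertices that arises is replaced by a scalar factor $k$. Define, and extend bilinearly,
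\begin{equation}
\partial_GH:=\sum_{\iota\text{ label-preserving}}G\circ_\iota H,
\qquad
\langle G,H\rangle:=f(\partial_GH),
\end{equation}
where $f$ is taken to be $0$ on open graphs that have an end. Only bijections $\iota$ contribute to $\langle G,H\rangle$. So the form is symmetric, and the $A_m$ are mutually orthogonal. Gluing in two stages gives $\partial_{ab}=\partial_a\partial_b$, hence
\begin{equation}\label{adj}
\langle ab,c\rangle=\langle a,\partial_bc\rangle\qquad(a,b,c\in A).
\end{equation}
Therefore $N:=\{a\in A\mid\langle a,A\rangle=0\}$ is a homogeneous ideal. As $f$ is multiplicative, $N$ contains $G-f(G)$ for each $G\in\GG$.

We rely on four facts, proved in Section~\ref{facts}. In them, $\K$ is any field containing $\F$. For a model $y$ over $\K$ and a $k\times k$ matrix $z$ of variables, define an algebra homomorphism $p_y:A\to\K[z]$ by
\begin{equation}\label{py}
p_y(G):=\sum_{\kappa:E(G)\to[k]}\ \prod_{v\text{ inner}}y_{\kappa(\delta(v))}\prod_{\ell\in L(G)}z_{\kappa(\ell),\lambda(\ell)},
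\end{equation}
where $\kappa(\ell)$ is the color of the edge at $\ell$. For $q\in\K[z]$, let $q(\partial)$ be the operator obtained by substituting $\partial/\partial z_{hi}$ for each $z_{hi}$.

\begin{proposition}\label{diff}
$p_y(\partial_ab)=p_y(a)(\partial)\,p_y(b)$ for all $a,b\in A$.
\end{proposition}

Let $g_{ij}$ be the single edge with two ends, labeled $i$ and $j$. Let $D:=\det(g_{ij})_{i,j\in[k]}\in A$, and let $D_{ij}$ be the cofactor of $g_{ij}$.

\begin{proposition}\label{nonnil}
No power of $D$ lies in $N$.
\end{proposition}

Given an edge $uw$ of an open graph $G$, let $G_{ij}$ arise by {\em cutting} it: delete the edge, join $w$ to a new end labeled $i$, and join $u$ to a new end labeled $j$.

\begin{proposition}\label{cut}
$DG-\sum_{i,j}D_{ij}G_{ij}\in N$.
\end{proposition}

Call an $\F$-algebra homomorphism $\psi:A\to\K$ a {\em point} if $\psi(N)=0$. For $P\in\K^{k\times k}$ put
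\begin{equation}\label{relabel}
G^P:=\sum_{\mu:L(G)\to[k]}\Big(\prod_{\ell\in L(G)}P_{\mu(\ell),\lambda(\ell)}\Big)G_\mu,
\qquad \psi^P(G):=\psi(G^P),
\end{equation}
where $G_\mu$ is $G$ with labeling $\mu$, and $\psi$ is extended $\K$-linearly.

\begin{proposition}\label{change}
If $\psi$ is a point, then so is $\psi^P$.
\end{proposition}

\noindent{\bf Constructing the model.}
By Proposition~\ref{nonnil}, the ring $(A/N)[D^{-1}]$ is nonzero. Divide it by a maximal ideal to get a field $\K_0$, and let $\K$ be the algebraic closure of $\K_0$. This gives a point $\varphi:A\to\K$ for which the symmetric matrix $\Gamma:=(\varphi(g_{ij}))$ is invertible. Choose $P$ over $\K$ with $P^{\sf T}\Gamma P=I$. Then the point $\psi:=\varphi^P$ satisfies $\psi(g_{ij})=\delta_{ij}$. Define
\begin{equation}
y_\alpha:=\psi(Y_\alpha)\qquad(\alpha\in\N^k),
\end{equation}
where $Y_\alpha$ is the star with one inner vertex and $\alpha_i$ ends labeled $i$, for each $i$.

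Proposition~\ref{cut} now reads $\psi(G)=\sum_i\psi(G_{ii})$. Apply this once to every edge $e$ of $G$, writing $\kappa(e)$ for the summation index. What remains of $G$ is a star $Y_{\kappa(\delta(v))}$ for each inner vertex $v$ and an edge $g_{\kappa(\ell),\lambda(\ell)}$ for each end $\ell$. Hence
\begin{equation}\label{eval}
\psi(G)=p_y(G)(I).
\end{equation}
For $G\in\GG$ this says $f(G)=f_y(G)$. So $y$ is a model for $f$ over $\K$.

\medskip
\noindent{\bf Returning to $\F$.}
We finish by showing that $\K_0=\F$, and so $\K=\F$. (If $\F$ is uncountable this is immediate: $\K_0$ has countable dimension over $\F$, whereas for transcendental $t$ the elements $1/(t-c)$, $c\in\F$, are linearly independent.) By the weak Nullstellensatz, it is enough to prove that the $\F$-algebra $C:=A/N$ is finitely generated.

Write $p:=p_y$. By \eqref{py}, \eqref{relabel}, and \eqref{eval}, we have $p(a)(P)=\psi^P(a)$ for all $a\in A$ and $P\in\K^{k\times k}$. As $\K$ is infinite, Proposition~\ref{change} gives $p(N)=0$. Since $p=f$ on $A_0$, Proposition~\ref{diff} gives
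\begin{equation}\label{fischer}
\langle a,b\rangle=p(a)(\partial)\,p(b)\qquad(a,b\in A_m).
\end{equation}
The polynomials $p(a)$ and $p(b)$ here have degree $m$ in $k^2$ variables, so the form has finite rank on $A_m$. Thus the graded piece $C_m$ is finite-dimensional, and the form is nondegenerate on it.

By Hilbert's basis theorem, the ideal of $\K[z]$ generated by all $p(G)$ with $L(G)\neq\emptyset$ is generated by finitely many of them, say $p(G_1),\ldots,p(G_n)$. Let $m\geq1$, and let $c\in A_m$ be orthogonal to $G_1A+\cdots+G_nA$. By \eqref{adj} we have $\partial_{G_i}c\in N$, so
\[
p(G_i)(\partial)\,p(c)=p(\partial_{G_i}c)=0\qquad(i=1,\ldots,n).
\]
Hence $p(G)(\partial)\,p(c)=0$ for every $G$ with $m$ ends, and $c\in N$ by \eqref{fischer}. So $C_m\cap\sum_iG_iC$ has zero orthogonal complement in $C_m$, and is therefore all of $C_m$. Since $C_0=\F$, induction on $m$ shows that $G_1,\ldots,G_n$ generate $C$.
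\qed

\subsection{Proofs of the four propositions}\label{facts}

\begin{proof}[Proof of Proposition \ref{diff}]
Take open graphs $G$ and $H$ with edge colorings $\kappa$ and $\kappa'$. Apply $\prod_{\ell\in L(G)}\partial/\partial z_{\kappa(\ell),\lambda(\ell)}$ to $\prod_{\ell\in L(H)}z_{\kappa'(\ell),\lambda(\ell)}$. By the product rule, we get one term for each injection $\iota:L(G)\to L(H)$ preserving labels and colors, namely the product of the variables at the unused ends of $H$. For fixed $\iota$, the pairs $(\kappa,\kappa')$ for which $\iota$ preserves colors correspond to the edge colorings of the glued graph, together with a choice of one of $k$ colors for each closed curve. Multiply by the vertex weights and sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonnil}]
The element $D^m$ is homogeneous and involves no inner vertices. So $\partial_{D^m}D^m$ is a scalar, equal to $\langle D^m,D^m\rangle$, and we may compute it by applying $p_y$ for an arbitrary $y$. As $p_y(g_{ij})=(z^{\sf T}z)_{ij}$, we have $p_y(D^m)=(\det z)^{2m}$. Write this polynomial as $q=\sum_\beta q_\beta z^\beta$, with integers $q_\beta$. By Proposition~\ref{diff},
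\[
\langle D^m,D^m\rangle=q(\partial)q=\sum_\beta\beta!\,q_\beta^2 .
\]
This is a positive integer, hence nonzero in $\F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cut}]
Let $H:=G\,g_{11}\cdots g_{kk}$. Let $u_0w_0$ be the edge to be cut, and let $u_iw_i$ be the edge of the factor $g_{ii}$. For a permutation $\pi$ of $\{0,\ldots,k\}$, let $H_\pi$ arise by replacing these $k+1$ edges with the edges $u_iw_{\pi(i)}$. Expanding a determinant along row $0$ and column $0$ gives
\[
\sum_\pi\sgn(\pi)H_\pi=DG-\sum_{i,j}D_{ij}G_{ij}.
\]
All $H_\pi$ have the same labeled ends. So it suffices to show, for each open graph $H'$ and each bijection $\iota:L(H)\to L(H')$, that
\begin{equation}\label{wires}
\sum_\pi\sgn(\pi)f(H_\pi\circ_\iota H')=0.
\end{equation}
View edges as curves. Remove a middle segment from each $u_iw_i$, leaving loose tips $u_i'$ and $w_i'$, and then glue along $\iota$. Joining each $u_i'$ to $w_{\pi(i)}'$ turns the resulting figure into $H_\pi\circ_\iota H'$. In the figure, a thread runs from each tip to an inner vertex or to another tip. There are three cases.

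(i) {\em Two tips $u_i',u_j'$ lead to each other or to the same inner vertex, or two tips $w_i',w_j'$ do.} Interchanging the two tips reverses the sign of $\pi$ and does not change the graph. So the terms of \eqref{wires} cancel in pairs.

(ii) {\em Some $u_i'$ leads to some $w_j'$.} Renumbering affects only the overall sign, so assume $i=j=0$. Group the permutations $\pi$ by the permutation $\sigma$ of $[k]$ obtained on deleting $0$ from its cycle. The $k+1$ members of a group all give the same graph, apart from closed curves. The one that fixes $0$ has sign $\sgn(\sigma)$ and one extra closed curve, worth a factor $k$. The other $k$ have sign $-\sgn(\sigma)$. So each group sums to $0$.

(iii) {\em Otherwise,} the $u_i'$ lead to distinct inner vertices $x_i$, and each $w_i'$ leads to an inner vertex, which we call $s(x_i)$. Delete these $2k+2$ threads. Up to a common factor from closed curves, \eqref{wires} is then \eqref{alt} for the remaining graph, with $U=\{x_0,\ldots,x_k\}$.
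\end{proof}

\begin{proof}[Proof of Proposition \ref{change}]
Since $(GH)^P=G^PH^P$, the map $\psi^P$ is a homomorphism. Extend the form $\K$-bilinearly. Then $\langle G^P,H\rangle=\langle G,H^{P^{\sf T}}\rangle$, as both sides equal
\[
\sum_{\iota}\Big(\prod_{\ell\in L(G)}P_{\lambda(\iota(\ell)),\lambda(\ell)}\Big)f(G\circ_\iota H),
\]
with $\iota$ ranging over all bijections $L(G)\to L(H)$. So if $a\in N$, then $a^P$ is orthogonal to $A$. Its components with respect to an $\F$-basis of $\K$ therefore lie in $N$, and $\psi(a^P)=0$.
\end{proof}

\section{Proof of Theorem \ref{rank}}

For necessity, let $f=f_y$ with $y$ of rank at most $r$. If $s$ is not injective, the terms of \eqref{altrank} cancel in pairs. If it is, each coloring $\kappa$ of $E$ contributes a multiple of
$\det\big(y_{\kappa(\delta(u))+\kappa(\delta(s(v)))}\big)_{u,v\in U}$, which is $0$.

For sufficiency, we show that the model $y$ of Section~\ref{proof} already has rank at most $r$. Take $\alpha_0,\ldots,\alpha_r,\beta_0,\ldots,\beta_r\in\N^k$, and put $H:=\prod_iY_{\alpha_i}Y_{\beta_i}$. Let $U$ consist of the centers of the stars $Y_{\alpha_i}$, and let $s$ send the center of $Y_{\alpha_i}$ to that of $Y_{\beta_i}$. Then
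\[
\Delta:=\det(Y_{\alpha_i+\beta_j})_{i,j}=\sum_{\pi\in S_U}\sgn(\pi)\,H/(s\circ\pi).
\]
Gluing ends commutes with identifying inner vertices. So for any open graph $H'$, the value $\langle\Delta,H'\rangle$ is a sum of left-hand sides of \eqref{altrank}, one for each graph $G=H\circ_\iota H'$. Hence $\Delta\in N$, and $\det(y_{\alpha_i+\beta_j})=\psi(\Delta)=0$.
\qed

\section{Analogues for directed graphs}

On a directed graph, a $2k$-color model gives the vertex $v$ the weight $y_{\kappa(\delta^-(v)),\kappa(\delta^+(v))}$, where $\kappa:E\to[k]$ and the two indices count colors on entering and on leaving arcs. It is stated in \cite{DGLRS} that both theorems hold for such models, with $G_s$ formed by adding the arcs $(u,s(u))$ and with \eqref{alt} and \eqref{altrank} unchanged. The proofs above apply after the following substitutions.

Every end is now a source or a sink, and gluing matches sources with sinks. The arc $g_{ij}$ runs from a source labeled $i$ to a sink labeled $j$. Stars are indexed by $\N^{2k}$, and each edge $u_iw_j$ is directed from $u_i$ to $w_j$. In \eqref{py}, sources use the variables $z$ and sinks use a second matrix $z'$. The operator $q(\partial)$ substitutes $\partial/\partial z'$ for $z$ and $\partial/\partial z$ for $z'$. Then $p_y(D)=\det z\,\det z'$ is symmetric in $z$ and $z'$, so $\langle D^m,D^m\rangle$ is again a positive integer. In \eqref{relabel} we use a pair of matrices $(P,Q)$, the first for sources and the second for sinks, with adjoint $(Q^{\sf T},P^{\sf T})$. The pair $(I,\Gamma^{-1})$ achieves $\psi(g_{ij})=\delta_{ij}$.

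{\small
\begin{thebibliography}{99}

\bibitem{BLT} D. Bar-Natan, T.T.Q. Le, D.P. Thurston,
Two applications of elementary knot theory to Lie algebras and Vassiliev invariants,
{\em Geometry \& Topology} 7 (2003) 1--31.

\bibitem{BV} W. Bruns, U. Vetter,
{\em Determinantal Rings}, Lecture Notes in Mathematics 1327, Springer, Berlin, 1988.

\bibitem{De} P. Deligne,
Cat\'egories tannakiennes,
in: {\em The Grothendieck Festschrift, Vol.~II}, Birkh\"auser, Boston, 1990, pp.~111--195.

\bibitem{DM} H. Derksen, V. Makam,
Invariant theory and wheeled PROPs, arXiv:1909.00443, 2019.

\bibitem{DGLRS} J. Draisma, D.C. Gijswijt, L. Lov\'asz, G. Regts, A. Schrijver,
Characterizing partition functions of the vertex model,
{\em Journal of Algebra} 350 (2012) 197--206; arXiv:1102.4985.

\bibitem{Fi} E. Fischer,
\"Uber die Differentiationsprozesse der Algebra,
{\em Journal f\"ur die reine und angewandte Mathematik} 148 (1918) 1--78.

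\bibitem{FLS} M.H. Freedman, L. Lov\'asz, A. Schrijver,
Reflection positivity, rank connectivity, and homomorphisms of graphs,
{\em Journal of the American Mathematical Society} 20 (2007) 37--51.

\bibitem{HJ} P. de la Harpe, V.F.R. Jones,
Graph invariants related to statistical mechanical models: examples and problems,
{\em Journal of Combinatorial Theory, Series B} 57 (1993) 207--227.

\bibitem{Hi} D. Hilbert,
\"Uber die Theorie der algebraischen Formen,
{\em Mathematische Annalen} 36 (1890) 473--534.

\bibitem{Sch} A. Schrijver,
Characterizing partition functions of the edge-coloring model by rank growth,
{\em Journal of Combinatorial Theory, Series A} 136 (2015) 164--173; arXiv:1211.3561.

\bibitem{Sz} B. Szegedy,
Edge coloring models and reflection positivity,
{\em Journal of the American Mathematical Society} 20 (2007) 969--988.

\bibitem{Wh} W. Whistler,
Mixed partition functions are exactly the graph parameters of exponentially bounded edge-connection rank,
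arXiv:2607.27198, 2026.

\end{thebibliography}
}

\end{document}
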